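\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that the $4$-Selmer groups of elliptic curves\\ have average size $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For integers $A$ and $B$ with $4A^3+27B^2\ne0$, write $E_{A,B}$ for the elliptic curve $y^2=x^3+Ax+B$. Call $(A,B)$ \emph{minimal} at a prime $p$ unless $p^4\mid A$ and $p^6\mid B$. The pairs that are minimal at every prime list the elliptic curves over $\Q$ without repetition, and we order them by the \emph{height} $H(A,B)=\max\{4|A|^3,27B^2\}$. Let $S_n(E)$ be the $n$-Selmer group of $E$. This article gives a short proof of a theorem of Bhargava and Shankar.

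\begin{theorem}[\cite{BS4}]\label{thall}
The average of $\#S_4(E)$ over the elliptic curves $E/\Q$ of height less than $X$ tends to $7$ as $X\to\infty$.
\end{theorem}

We prove the theorem in the strongest form given in \cite{BS4}, which allows infinitely many congruence conditions. Put $\Delta(A,B)=-2^{12}(4A^3+27B^2)$. For each prime $p$, let $\Sigma_p$ be a closed subset of $\Z_p^2\setminus\{\Delta=0\}$ consisting of minimal pairs, with positive measure and with boundary of measure zero. Let $F$ be the family of all $E_{A,B}$ with $(A,B)\in\Sigma_p$ for every $p$; the sign of $\Delta$ may also be prescribed. The family is \emph{large} if, for all sufficiently large $p$, the set $\Sigma_p$ contains every pair with $p^2\nmid\Delta(A,B)$. (Positivity of the measures is implicit in \cite{BS4}, where one divides by their product.)

\begin{theorem}[{\cite[\S4]{BS4}}]\label{thmain}
In every large family, ordered by height, the average of $\#S_4(E)$ is $7$.
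\end{theorem}

This includes Theorem~\ref{thall}, and it covers every nonempty family defined by finitely many congruence conditions.

As in \cite{BS4}, we regard $4$-Selmer elements as rational orbits of a semisimple group $G$ on the $20$-dimensional space $V$ of pairs of quaternary quadratic forms. The task is to show that the elements with nonzero image in $S_2(E)$, whose orbits are called strongly irreducible, number $4$ on average. The proof in \cite{BS4} builds fundamental domains in $V_\R$ and splits them into a main body and a cusp. It counts lattice points in the main body by Davenport's lemma, and treats the cusp in fourteen cases. The recent extension to global fields by Bhargava, Shankar, and Wang \cite{BSW} keeps this plan and builds on the inputs established over $\Q$.

Our main observation is that no splitting is needed, and no asymptotic has to be uniform in the region being counted. For a bounded open set $\Omega\subset V_\R$, we show that the maximal function
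\[
D(g)=\sup_{T>0}\;T^{-20}\,\#\{\text{strongly irreducible points of }V_\Z\cap Tg\Omega\}
\]
is integrable on $G_\Z\backslash G_\R$. The proof is the trivial bound for the number of lattice points in a box, followed by a single inequality (Proposition~\ref{propmax}). By dominated convergence, every later limit may be taken with $g$ fixed. The main term is then a Riemann sum, and sets of density zero may be ignored. In particular, Hilbert's irreducibility theorem disposes at once of reducible points and of nontrivial stabilizers.

The local part of the argument also becomes shorter. We count rational orbits directly, with a weight given by the same formula at every place. This requires only that each soluble orbit have a bounded representative, and two explicit pairs of quadrics provide one (Lemma~\ref{lembounded}). So we need neither a classification of real orbits, nor fundamental sets for them, nor the minimisation theorem of Cremona, Fisher, and Stoll \cite{CFS}. At large primes, everything follows from one congruence for the discriminant of a binary quartic (Lemma~\ref{lemlocal}), and Sadek's enumeration of integral models \cite{Sadek} is not used.

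Several ideas are borrowed. Averaging over the group, and paying for a vanishing coordinate with a nonvanishing one, are due to Bhargava (see \cite{Bquintic}, and \cite{RT} for a systematic version). The vanishing patterns of Lemma~\ref{lempattern}, the weights at finite primes, and the transformation $\gamma$ in Lemma~\ref{lemlocal} are those of \cite{BS4}; the passage from weak to strong divisibility is the method of \cite{Bsieve}. What we use of these is proved below. Poonen \cite{PoonenB} gave an adelic account of the $2$-Selmer count, and smooth archimedean weights appear in \cite{BSS}. Describing a soluble model by a point of its Jacobian is classical, and underlies \cite{CFS}. Combining Riemann sums with dominated convergence on an arithmetic quotient goes back to Siegel \cite{Siegel}.

Besides textbook facts, we quote the classical dictionary of $4$-descent, the Tamagawa number of $G$, Hilbert's irreducibility theorem, and Ekedahl's lemma on coprime polynomials. Like \cite{BS4}, we also use the earlier theorem that $\#S_2(E)$ has average $3$ \cite{BS2}. It enters only in the last step, where $4+3=7$.

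Section~2 recalls the dictionary and constructs the bounded representatives. Section~3 counts rational orbits with general weights. In Section~4 we choose the weights and deduce Theorem~\ref{thmain}.

\section{Intersections of two quadrics and $4$-descent}

Let $V$ be the space of pairs $v=(Q,Q')$ of quadratic forms
\[
Q=\sum_{1\le i\le j\le4}a_{ij}z_iz_j,\qquad Q'=\sum_{1\le i\le j\le 4}b_{ij}z_iz_j.
\]
For row vectors $\rho=(r,s)$ and $z$, put $v(\rho;z)=rQ(z)+sQ'(z)$. An element $g=(g_2,g_4)$ of $\GL_2\times\GL_4$ acts by $(gv)(\rho;z)=v(\rho g_2;zg_4)$. This gives an action of
\[
G=\{(g_2,g_4):\det g_2\det g_4=1\}/\{(\lambda^{-2},\lambda):\lambda\in\mathbb G_m\}\;\cong\;(\SL_2\times\SL_4)/\mu_4,
\]
a split semisimple group of dimension $18$. Attached to $v$ is the binary quartic form
\[
f_v(r,s)=\det\Hess(rQ+sQ')=f_0r^4+f_1r^3s+f_2r^2s^2+f_3rs^3+f_4s^4,
\]
and $f_{gv}(\rho)=\det(g_4)^2f_v(\rho g_2)$. Define $\pi(v)=(A,B)$ by
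\[
-48A=12f_0f_4-3f_1f_3+f_2^2,\qquad
-1728B=72f_0f_2f_4+9f_1f_2f_3-27f_0f_3^2-27f_1^2f_4-2f_2^3.
\]
Then $A$ and $B$ have degrees $8$ and $12$ in $v$. The element $(g_2,g_4)$ multiplies them by $u^4$ and $u^6$, where $u=\det g_2\det g_4$, so they are $G$-invariant. The discriminant of $f_v$ is $\Delta(v):=\Delta(A,B)$. It lies in $\Z[f_0,\dots,f_4]$, and expanding it gives
\begin{equation}\label{eqdisc}
\Delta\equiv 4f_0f_2^3(4f_2f_4-f_3^2)\pmod{(f_0,f_1)^2}.
\end{equation}

Let $V^\circ=\{\Delta\neq0\}$, and let $C_v\subset\PP^3$ be defined by $Q=Q'=0$. An element $v\in V^\circ_k$ is \emph{soluble} over the field $k$ if $C_v(k)\ne\emptyset$. The following is the classical dictionary of $4$-descent; see \cite[\S\S3.1,~3.3]{AKM} and \cite[\S4.3]{BH}. That every Selmer element is represented rests on \cite{Cassels}.

\begin{proposition}\label{propdict}
Let $k$ be a field of characteristic $0$, let $(A,B)\in k^2$ with $\Delta(A,B)\neq0$, and put $E=E_{A,B}$.
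\begin{itemize}
\item[{\rm(a)}] The fibre $\pi^{-1}(A,B)$ is a single orbit of $G$ over $\bar k$. For each $k$-point $v$ of the fibre, $C_v$ is a smooth curve of genus one with Jacobian $E$, and the stabilizer of $v$ in $G$ is isomorphic over $k$ to $E[4]$.
\item[{\rm(b)}] The soluble $G_k$-orbits in the fibre are in bijection with $E(k)/4E(k)$.
\item[{\rm(c)}] For $k=\Q$, the $G_\Q$-orbits in the fibre that are soluble over every completion are in bijection with $S_4(E)$. The orbit of $v$ lies in the kernel of the map $S_4(E)\to S_2(E)$ induced by multiplication by $2$ exactly when $f_v$ has a linear factor over $\Q$.
\end{itemize}
\end{proposition}

Following \cite{BS4}, call $v\in V_\Q^\circ$ \emph{strongly irreducible} if $f_v$ has no linear factor over $\Q$. We write $S^\irr$ for the set of such elements in $S\subset V_\Q$.

\begin{lemma}\label{lempattern}
The following hold over any field.
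\begin{itemize}
\item[{\rm(a)}] If $a_{11}=a_{12}=a_{13}=0$, and either $a_{14}=0$ or $a_{22}=a_{23}=0$, then $f_0=0$.
\item[{\rm(b)}] If $a_{1j}=b_{1j}=0$ for $j\le3$, then $f_v$ is a multiple of $(a_{14}r+b_{14}s)^2$.
\item[{\rm(c)}] If $a_{ij}=b_{ij}=0$ for $i,j\le 2$, then $f_v$ is a square.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the first two rows of $\Hess Q$ are dependent. In (b), expand along the first row and column. In (c), $f_v$ is the square of the determinant of the upper right $2\times2$ block.
\end{proof}

Next we write down the soluble orbits. Let $O$ be the origin of $E=E_{A,B}$, and let $P=(\xi,\eta)$ be another point. The divisors $4O$ and $3O+P$ embed $E$ in $\PP^3$ by $(1:x:y:x^2)$ and $(1:x:y:\frac{y+\eta}{x-\xi})$. The images are cut out by
\begin{align*}
v_O&=\bigl(z_1z_4-z_2^2,\ \ z_3^2-z_2z_4-Az_1z_2-Bz_1^2\bigr),\\
v_P&=\bigl(z_4(z_2-\xi z_1)-z_1(z_3+\eta z_1),\ \ z_4(z_3-\eta z_1)-z_2^2-\xi z_1z_2-(\xi^2+A)z_1^2\bigr).
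\end{align*}
Their quartics are
\begin{equation}\label{eqquartics}
4s(r^3+Ars^2+Bs^3)\qquad\text{and}\qquad r^4-6\xi r^2s^2-8\eta rs^3-(3\xi^2+4A)s^4,
\end{equation}
from which $\pi(v_O)=\pi(v_P)=(A,B)$. In particular $v_O=v_O(A,B)$ is a polynomial section of $\pi$. We write $p\le\infty$ for a place of $\Q$, with $\Q_\infty=\R$.

\begin{lemma}\label{lembounded}
For each $p\le\infty$ there is a compact set $\Omega_p\subset V_{\Q_p}$ meeting every soluble $G_{\Q_p}$-orbit whose invariants satisfy $|A|_p,|B|_p\le1$. For odd primes $p$ we may take $\Omega_p=V_{\Z_p}$.
\end{lemma}

\begin{proof}
Let $v$ lie in such an orbit, and identify $C_v$ with $E$ over $\Q_p$. The hyperplane class is that of $3O+P$ for some $P\in E(\Q_p)$. If $P\in4E(\Q_p)$, we compose the identification with a translation to make $P=O$.

Otherwise $P=(\xi,\eta)$ is bounded, because points near $O$ are divisible by $4$. Indeed, for odd $p$ the points with $|\xi|_p>1$ lie in the formal group $\hat E(p\Z_p)$, which is pro-$p$. For $p=2$, those with $|\xi|_2\ge2^8$ lie in $\hat E(16\Z_2)=4\hat E(4\Z_2)$ \cite[IV.6.4]{Silverman}. For $p=\infty$, those with $|\xi|\ge2$ lie on the identity component of $E(\R)$. In every case, then, $v_P$ has bounded coefficients, and they are integral if $p$ is odd.

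The curves $C_v$ and $C_{v_P}$ are embedded by the same complete linear system, and each lies on just one pencil of quadrics. Hence $v_P=(g_2,g_4)v$ for some $(g_2,g_4)\in\GL_2(\Q_p)\times\GL_4(\Q_p)$. Since the invariants agree, $u=\det g_2\det g_4$ is a root of unity, so $|u|_p=1$. Dividing the second form of $v_P$ by $u$ gives an element of $G_{\Q_p}v$ with coefficients of the same size.
\end{proof}

\section{The weighted number of strongly irreducible rational orbits}

For a prime $p$, let $K_p\subset G_{\Q_p}$ consist of the elements represented in $\GL_2(\Z_p)\times\GL_4(\Z_p)$. Put $K=\prod_pK_p$ and $G_\Z=G_\Q\cap K$. Fix a nonzero invariant top-degree form $\omega$ on $G$ over $\Q$. Let $c_p$ be the volume of $K_p$ under $|\omega|_p$, and put $c_\infty=\prod_{p<\infty}c_p^{-1}$; this product converges because $G$ is semisimple. Give $G_{\Q_p}$ the Haar measure $dg=c_p^{-1}|\omega|_p$. Each $K_p$ then has volume $1$, and the product of these measures is the Tamagawa measure on the adelic group $G_\A$. The Tamagawa number of a split semisimple group is the order of its fundamental group \cite{Langlands,Ono}, so
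\begin{equation}\label{eqtam}
\Vol(G_\Q\backslash G_\A)=4.
\end{equation}

For a function $\phi\geq 0$ on $V_{\Q_p}$ and $v\in V^\circ_{\Q_p}$, define the orbital integral
\[
\OO_p\phi(v)=\int_{G_{\Q_p}}\phi(gv)\,dg.
\]
Let $dv$ be Lebesgue measure on $V_\R$, and the Haar measure giving $V_{\Z_p}$ volume $1$ on $V_{\Q_p}$. This section is devoted to the following count.

\begin{theorem}\label{thcount}
For each $p\le\infty$, let $\phi_p\ge0$ be a bounded, compactly supported Borel function on $V_{\Q_p}$ that is continuous almost everywhere, and $K_p$-invariant if $p<\infty$. Suppose that, for all sufficiently large primes $p$, we have $\phi_p\le 1_{V_{\Z_p}}$, with equality at every $v\in V_{\Z_p}$ such that $p^2\nmid\Delta(v)$. Then
\[
\lim_{T\to\infty}T^{-20}\sum_{v\in G_\Q\backslash V_\Q^\irr}\OO_\infty\phi_\infty(v/T)\prod_{p<\infty}\OO_p\phi_p(v)\;=\;4\prod_{p\le\infty}\int_{V_{\Q_p}}\phi_p\,dv.
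\]
\end{theorem}

Fix such functions $\phi_p$. Choose a lattice $L=N_0^{-1}V_\Z$, with $N_0$ a positive integer, such that $L\otimes\Z_p$ contains the support of $\phi_p$ for every prime $p$. Let $\hat L$ be its closure in $V_{\A_f}$, where $\A_f$ is the ring of finite adeles.

\subsection{Unfolding}

We have $G_{\A_f}=G_\Q K$. Indeed, given $(g_2,g_4)$, write $g_n=\gamma_nk_n$ with $k_n\in\GL_n(\hat\Z)$, $\gamma_n\in\GL_n(\Q)$ and $\det\gamma_n>0$. Then $\det\gamma_2\det\gamma_4$ is positive and a unit at every prime, so it is $1$. Thus $G_\Q\backslash G_\A=G_\Z\backslash(G_\R\times K)$, and $\Vol(G_\Z\backslash G_\R)=4$ by \eqref{eqtam}.

For a bounded $K$-invariant Borel function $\Phi\ge0$ on $V_{\A_f}$ supported on $\hat L$, put
\begin{equation}\label{eqN}
N_T(\Phi)=\int_{G_\Z\backslash G_\R}T^{-20}\sum_{v\in L^\irr}\#\Stab_{G_\Q}(v)\,\Phi(v)\,\phi_\infty(g^{-1}v/T)\,dg.
\end{equation}
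Regard this as an integral over $G_\Q\backslash G_\A$, and group the terms into $G_\Q$-orbits. The factor $\#\Stab_{G_\Q}(v)$, which is at most $16$, turns the sum over an orbit into a sum over $G_\Q$. The integral therefore unfolds to
\begin{equation}\label{equnfold}
N_T(\Phi)=T^{-20}\sum_{v\in G_\Q\backslash V_\Q^\irr}\OO_\infty\phi_\infty(v/T)\int_{G_{\A_f}}\Phi(gv)\,dg.
\end{equation}

\subsection{An integrable majorant}

\begin{proposition}\label{propmax}
For every bounded open set $\Omega\subset V_\R$, the function
\[
D(g)=\sup_{T>0}\,T^{-20}\,\#(L^\irr\cap Tg\Omega)
\]
is integrable on $G_\Z\backslash G_\R$.
\end{proposition}

\begin{proof}
Rescaling $T$, we may assume $L=V_\Z$. The function $D$ is lower semicontinuous, hence measurable. For $a=(\diag(t_0^{-1},t_0),\diag(t_1,t_2,t_3,t_4))$ with $t_i>0$ and $t_1t_2t_3t_4=1$, put
\[
\alpha=t_0^2,\qquad\beta_i=t_{i+1}/t_i\quad(i=1,2,3),\qquad\delta=\alpha\beta_1^3\beta_2^4\beta_3^3,\qquad\mu=\max(\alpha,\beta_1,\beta_2,\beta_3).
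\]
Since $G_\Z$ meets both components of $G_\R$, the quotient $G_\Z\backslash G_\R$ is covered by a Siegel set of $\SL_2(\R)\times\SL_4(\R)$ \cite[\S1]{Borel}. This consists of the elements $g=naa_0k$, where $n$ lies in a compact set of lower triangular unipotent elements, $a$ satisfies $\alpha,\beta_1,\beta_2,\beta_3\ge1$, $a_0$ is a fixed diagonal element, and $k\in\SO_2\times\SO_4$. Haar measure is a constant multiple of $\delta^{-1}dn\,d^\times\!\alpha\,d^\times\!\beta_1\,d^\times\!\beta_2\,d^\times\!\beta_3\,dk$. As $\mu\ge(\alpha\beta_1\beta_2\beta_3)^{1/4}$, it suffices to show that
\begin{equation}\label{eqmajorant}
D(g)\ll\delta/\mu.
\end{equation}

The element $a^{-1}g=(a^{-1}na)a_0k$ stays in a compact set. Hence, with $R$ a constant multiple of $T$, the set $Tg\Omega$ lies in the box
\[
|a_{ij}|\le w(a_{ij}):=Rt_0^{-1}t_it_j,\qquad|b_{ij}|\le w(b_{ij}):=Rt_0t_it_j.
\]
The twenty widths $w$ have product $R^{20}$. So the box contains at most $3^{20}R^{20}\prod\max(1,w^{-1})$ lattice points.

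The widths are nondecreasing in $i$ and $j$, and $w(a_{ij})\le w(b_{ij})$. A lattice point in the box vanishes in every coordinate of width less than $1$. If the box meets $L^\irr$, as we may assume, Lemma~\ref{lempattern} therefore gives
\[
w(a_{14}),\ w(a_{23}),\ w(b_{13}),\ w(b_{22})\ \ge\ 1.
\]
Only six widths can now be less than $1$. Comparing them with the four just listed, we find
\begin{align*}
w(a_{11})^{-1}&\le\beta_1\beta_2\beta_3&&(\text{by }a_{14}),&
w(a_{13})^{-1}&\le\min(\beta_3,\alpha)&&(\text{by }a_{14},b_{13}),\\
w(a_{12})^{-1}&\le\beta_2\beta_3&&(\text{by }a_{14}),&
w(a_{22})^{-1}&\le\min(\alpha,\beta_2)&&(\text{by }b_{22},a_{23}),\\
w(b_{11})^{-1}&\le\beta_1\beta_2&&(\text{by }b_{13}),&
w(b_{12})^{-1}&\le\min(\beta_2,\beta_1)&&(\text{by }b_{13},b_{22}).
\end{align*}
The minima are taken over consecutive terms of the list $\beta_3,\alpha,\beta_2,\beta_1$. Fix a largest term, and bound each minimum by whichever of its two terms is farther from that one in the list. This uses each of the other three terms once. Since all six bounds are at least $1$, we get
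\[
\prod\max(1,w^{-1})\le\beta_1^2\beta_2^3\beta_3^2\cdot\frac{\alpha\beta_1\beta_2\beta_3}{\mu}=\frac{\delta}{\mu},
\]
which proves \eqref{eqmajorant}.
\end{proof}

Take $\Omega$ to contain the support of $\phi_\infty$. The integrand in \eqref{eqN} is then $O(D(g))$, uniformly in $T$.

\subsection{Conditions at finitely many primes}

For large $M$, let $\Phi_M=\prod_{p\le M}\phi_p\prod_{p>M}1_{V_{\Z_p}}$, the products being over primes.

\begin{lemma}\label{lemfinite}
We have $\displaystyle\lim_{T\to\infty}N_T(\Phi_M)=4\int\phi_\infty\,dv\prod_{p\le M}\int\phi_p\,dv$.
\end{lemma}

\begin{proof}
Fix $g\in G_\R$. Then
\begin{equation}\label{eqriemann}
T^{-20}\sum_{v\in L}\Phi_M(v)\,\phi_\infty(g^{-1}v/T)\longrightarrow\int\phi_\infty\,dv\prod_{p\le M}\int\phi_p\,dv.
\end{equation}
Indeed, $g$ preserves $dv$, so this is clear for indicator functions of boxes and residue classes. Our functions are Riemann integrable, so the general case follows by approximation from above and below.

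Neither $f_v$ nor $x^3+A(v)x+B(v)$ has a linear factor over the function field $\Q(V)$. By Gauss's lemma it is enough to check this at one point. At $v_P$, with $A=B=1$ and $P=(0,1)$, the polynomials are $r^4-8rs^3-4s^4$ and $x^3+x+1$, which have no rational root. Hilbert's irreducibility theorem \cite[Chapter~3]{Serre} now says that the $v\in L$ for which either polynomial has a rational root form a set of density zero. Outside this set and the hypersurface $\Delta=0$, every $v$ is strongly irreducible, and its stabilizer $E_{\pi(v)}(\Q)[4]$ is trivial.

So the integrand in \eqref{eqN} also tends, for each $g$, to the right side of \eqref{eqriemann}. The lemma follows by dominated convergence.
\end{proof}

\subsection{Integral models at an odd prime}

Let $p$ be an odd prime. As in \cite{Bsieve}, we say that $v\in V_{\Z_p}$ is \emph{strongly divisible} if $p^2\mid\Delta(v')$ for all $v'\equiv v\pmod p$. A \emph{model} of $v\in V^\circ_{\Q_p}$ is a coset $K_pg$ with $gv\in V_{\Z_p}$. Let $m_p(v)=\OO_p1_{V_{\Z_p}}(v)$ be the number of models, and let $m_p'(v)$ be the number for which $gv$ is strongly divisible.

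\begin{lemma}\label{lemlocal}
Let $v\in V_{\Z_p}$ with $\Delta(v)\ne0$.
\begin{itemize}
\item[{\rm(a)}] If $p^2\nmid\Delta(v)$, then $v$ is soluble over $\Q_p$ and $m_p(v)=1$.
\item[{\rm(b)}] If $p^2\mid\Delta(v)$, then $m_p(v)\le5m'_p(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Bars denote reduction modulo $p$. Suppose first that $p\mid\Delta(v)$ and that $v$ is not strongly divisible. We claim that, after acting by $K_p$,
\begin{equation}\label{eqnormal}
\begin{gathered}
p\mid f_0,\qquad p\mid f_1,\qquad p\nmid f_2(4f_2f_4-f_3^2),\\
\bar Q=q(z_2,z_3,z_4),\qquad\bar Q'=z_1\ell(z_2,z_3,z_4)+q'(z_2,z_3,z_4),
\end{gathered}
\end{equation}
with $q$ nondegenerate and $\ell$ a nonzero linear form. The claim concerns only $\bar v$, so in proving it we may assume that $\Delta(v)$ has valuation $1$. Over an unramified extension, move a multiple root of $\bar f_v$ to $(1:0)$. By \eqref{eqdisc}, $f_0$ then has valuation $1$ and $f_2(4f_2f_4-f_3^2)$ is a unit. So the multiple root is unique, hence defined over $\F_p$, and the move can be made over $\Z_p$. As $f_0=\det\Hess Q$ has valuation $1$, the form $\bar Q$ has rank $3$, and we put its vertex at $(1:0:0:0)$. Then $\bar f_1=2\bar b_{11}\det\Hess q$, so $\bar b_{11}=0$. Finally $\ell\ne0$ because $\bar f_v\ne0$. This proves the claim.

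\smallskip
(a) If $p\nmid\Delta(v)$, then $C_{\bar v}$ is a smooth curve of genus one, so it has an $\F_p$-point. Otherwise we use \eqref{eqnormal}. Choose an $\F_p$-point of the conic $q=0$ off the line $\ell=0$, and solve $\bar Q'=0$ for $z_1$; this gives a smooth point of $C_{\bar v}$. In both cases $v$ is soluble by Hensel's lemma. Note also that in both cases $\bar f_v$ has a simple root over $\bar\F_p$.

Now suppose that $gv\in V_{\Z_p}$ with $g\notin K_p$. By the theory of elementary divisors, after replacing $v$ and $gv$ by $K_p$-translates we may assume that
\[
g=\bigl(\diag(p^{-m},p^{-n}),\ \diag(p^{k_1},\dots,p^{k_4})\bigr),\qquad m\ge n,\quad k_1\le\dots\le k_4,\quad \textstyle\sum k_i=m+n.
\]
We will arrange that $p^2\mid f_0$ and $p\mid f_1$, which by \eqref{eqdisc} contradicts $p^2\nmid\Delta(v)$. If $m>n$ this is immediate, since $g$ divides $f_0$ by $p^{2(m-n)}$ and $f_1$ by $p^{m-n}$.

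If $m=n$, put $e_i=k_i-m/2$. These numbers have sum zero, and they are not all zero because $g\ne1$. The element $g$ multiplies $a_{ij}$ and $b_{ij}$ by $p^{e_i+e_j}$, where $e_i+e_j\in\Z$. If $e_2<0$, then $\bar f_v$ is a square by Lemma~\ref{lempattern}(c), which is impossible. So $e_2\ge0$, whence $e_1\le e_1+e_2\le e_1+e_3=-e_2-e_4\le-1$. Thus $p^2$ divides $a_{11},b_{11}$, and $p$ divides $a_{12},a_{13},b_{12},b_{13}$. Acting by $\SL_2(\Z_p)$, we arrange that $p\mid a_{14}$ as well. Then $p^2\mid f_0$, and $p\mid f_1$ by Lemma~\ref{lempattern}(b).

\smallskip
(b) Take a model $K_pg$ that is not strongly divisible, and choose $g$ so that $gv$ satisfies \eqref{eqnormal}. Since $p^2\mid\Delta$, congruence \eqref{eqdisc} gives $p^2\mid f_0$. Modulo $p^2$, the determinant $f_0$ is a unit times $a_{11}$, so $p^2\mid a_{11}$. Put
\[
\gamma=\bigl(\diag(1,p),\ \diag(p^{-1},1,1,1)\bigr)\in G_\Q.
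\]
Then $v'=\gamma gv$ is integral, and its second form reduces to $z_1(cz_1+\ell)\neq0$ for some $c\in\F_p$. Any integral pair whose second form has rank at most $2$ modulo $p$ has $p^2\mid f_4$ and $p\mid f_3$, and hence $p^2\mid\Delta$, by \eqref{eqdisc} with $r$ and $s$ exchanged. So $K_p\gamma g$ is a strongly divisible model. Also $\bar f_{v'}\ne0$, because $\gamma$ fixes $f_2$.

It remains to see that the map $K_pg\mapsto K_p\gamma g$ is at most $4$ to $1$. A coset $K_pg$ amounts to the pair of lattices $\Lambda_2\subset\Q_p^2$, $\Lambda_4\subset\Q_p^4$ spanned by the rows of $g_2$ and $g_4$, up to scaling by $(\lambda^{-2},\lambda)$. Let $\Lambda_2',\Lambda_4'$ be the lattices of $\gamma g$. Then $\bar v'$ is a pencil of quadratic forms on $\Lambda_4'/p\Lambda_4'$, indexed by $\Lambda_2'/p\Lambda_2'$. The line $p\Lambda_2/p\Lambda_2'$ indexes the reducible member found above, and the plane $z_1=0$ contained in that member is $\Lambda_4/p\Lambda_4'$. Hence $K_pg$ is determined by its image, a nonzero reducible member of the pencil, and a plane in that member. Reducible members correspond to multiple roots of $\bar f_{v'}\neq 0$, so there are at most two, and each contains at most two planes.
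\end{proof}

\subsection{Conditions at all primes}

We use Ekedahl's lemma \cite{Ekedahl}, in the form of \cite[Lemma~5.1]{PoonenS}: \emph{if $h_1,h_2\in\Z[x_1,\dots,x_n]$ are coprime over $\Q$, then the set of $x\in\Z^n$ for which $h_1(x)$ and $h_2(x)$ have a common prime factor greater than $M$ has upper density tending to $0$ as $M\to\infty$.}

For $M>2N_0$, let $W_M$ be the set of $v\in\hat L$ such that $p^2\mid\Delta(v_p)$ for some prime $p>M$.

\begin{lemma}\label{lemtail}
We have $\displaystyle\lim_{M\to\infty}\limsup_{T\to\infty}N_T(1_{W_M})=0$.
\end{lemma}

\begin{proof}
Let $Z_M$ be the set of $v\in\hat L$ that are strongly divisible at some prime $p>M$. If $v\in V_\Q^\irr$ contributes to \eqref{equnfold} for $\Phi=1_{W_M}$, pick one prime $p>M$ with $p^2\mid\Delta(v)$. By Lemma~\ref{lemlocal}(b) at this prime, at least a fifth of the cosets $Kg$ with $gv\in\hat L$ have $gv\in Z_M$. Hence
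\[
N_T(1_{W_M})\le5N_T(1_{Z_M}).
\]

The polynomial $\Delta$ is irreducible on $V$. Indeed, $G$ is connected and has no nontrivial characters, so any factor $h$ of $\Delta$ is invariant. By Proposition~\ref{propdict}(a), $h(v)=h(v_O(\pi(v)))$ is then a polynomial in $A$ and $B$, and $4A^3+27B^2$ is irreducible. So $\Delta$ is coprime to any nonzero partial derivative $\partial\Delta$. If $v$ is strongly divisible at $p$, then $p$ divides both $\Delta(v)$ and $\partial\Delta(v)$. By Ekedahl's lemma, the upper density $\epsilon_M$ of $L\cap Z_M$ in $L$ tends to $0$.

Let $\mathcal F$ be a measurable fundamental domain for $G_\Z\backslash G_\R$, and let $\|g\|$ be the operator norm on $V_\R$. Fatou's lemma, applied to \eqref{eqN} with the majorant $D$, gives
\[
\limsup_{T\to\infty}N_T(1_{Z_M})\ll\int_{\mathcal F}\min\bigl(D(g),\,\epsilon_M\|g\|^{20}\bigr)\,dg.
\]
The right side tends to $0$ by dominated convergence.
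\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcount}]
Let $\Phi=\prod_{p<\infty}\phi_p$. For $v\in V_\Q^\circ$, Lemma~\ref{lemlocal}(a) shows that $g\mapsto\phi_p(gv)$ is the indicator function of $K_p$ for almost all $p$. So the integral in \eqref{equnfold} equals $\prod_{p<\infty}\OO_p\phi_p(v)$, and the limit to be computed is that of $N_T(\Phi)$. For large $M$ we have $0\le\Phi_M-\Phi\ll1_{W_M}$, with a constant independent of $M$. Let $T\to\infty$ and then $M\to\infty$, and apply Lemmas~\ref{lemfinite} and~\ref{lemtail}.
\end{proof}

\section{The average size of the $4$-Selmer group in a large family}

Fix a large family $F$, defined by sets $\Sigma_p$. Let $\Sigma_\infty\subset\R^2$ be the set of pairs with $H<1$ and $\Delta\ne0$ that satisfy the sign condition of $F$, if there is one. Put
\[
\kappa(F)=\prod_{p\le\infty}\Vol(\Sigma_p),
\]
and let $F_X$ be the set of curves in $F$ of height less than $X$.

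\subsection{The local weights and their integrals}

For $p\le\infty$, let $U_p$ be the set of soluble $v\in V^\circ_{\Q_p}$ with $\pi(v)\in\Sigma_p$. With $\Omega_p$ as in Lemma~\ref{lembounded}, choose a continuous, compactly supported function $\psi_p\ge0$ on $V_{\Q_p}$ as follows. For odd $p$, take $1_{V_{\Z_p}}$. For $p=2$, take the indicator function of a lattice $2^{-k}V_{\Z_2}\supset\Omega_2$. For $p=\infty$, take any such function that equals $1$ on $G_0\Omega_\infty$, where $G_0$ is a compact neighbourhood of the identity in $G_\R$. By Lemma~\ref{lembounded}, the invariant function $\OO_p\psi_p$ is bounded below on $U_p$, by $1$ if $p<\infty$ and by $\Vol(G_0)$ if $p=\infty$. Define
\begin{equation}\label{eqweight}
\phi_p=\frac{\psi_p}{\OO_p\psi_p}\ \text{ on }U_p,\qquad\phi_p=0\ \text{ elsewhere}.
\end{equation}

\begin{lemma}\label{lemweights}
The functions $\phi_p$ satisfy the hypotheses of Theorem~$\ref{thcount}$, and $\OO_p\phi_p=1_{U_p}$.
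\end{lemma}

\begin{proof}
By Proposition~\ref{propdict}(a), the points of $V^\circ$ have closed orbits and finite stabilizers. A reductive group acts properly on the set of such points \cite[Corollary~2.5]{GIT}, so $\OO_p\psi_p$ is finite and continuous on $V^\circ_{\Q_p}$. It follows from \eqref{eqweight} that $\OO_p\phi_p=1_{U_p}$. Clearly $\phi_p$ is bounded and compactly supported, and it is $K_p$-invariant for $p<\infty$.

Solubility is locally constant on $V^\circ_{\Q_p}$, because the curves $C_v$ form a smooth proper family. Also $\pi$ is a submersion on $V^\circ$, because it has the section $v_O$ and its fibres are orbits. So $\phi_p$ is continuous outside the null set $\{\Delta=0\}\cup\pi^{-1}(\partial\Sigma_p)$. Finally, for odd $p$ we have $\phi_p=1_{V_{\Z_p}}/m_p$ on $U_p$. The condition at large primes therefore follows from Lemma~\ref{lemlocal}(a) and the largeness of $F$.
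\end{proof}

\begin{proposition}\label{propmass}
We have $\displaystyle\prod_{p\le\infty}\int\phi_p\,dv=\kappa(F)$.
\end{proposition}

\begin{proof}
Let $Y_1,\dots,Y_{18}$ be a rational basis of the Lie algebra of $G$ on which $\omega$ takes the value $1$. For $v\in V^\circ$, the vectors $Y_iv$ form a basis of $\ker d\pi_v$. Hence there is a nowhere vanishing function $\J$ on $V^\circ$ with
\[
\det(Y_1v,\dots,Y_{18}v,u,u')=\J(v)\,(dA\wedge dB)_v(u,u')\qquad(u,u'\in V).
\]
It is $G$-invariant, since $G$ acts with determinant $1$ on $V$ and on its Lie algebra. Taking $v=v_O(A,B)$, with $u,u'$ its two partial derivatives, shows that $\J\in\Q[A,B]$. The left side has degree $18$ in $v$, and $dA\wedge dB$ has degree $7+11=18$. So $\J$ is homogeneous of degree $0$, and is a constant in $\Q^\times$.

Now integrate along the fibres of $\pi$. Let $(A,B)\in\Sigma_p$ and $E=E_{A,B}$. The fibre contains $\#(E(\Q_p)/4E(\Q_p))$ soluble orbits. Each is covered by $G_{\Q_p}$ with degree $\#E(\Q_p)[4]$, and on each we have $\int\phi_p(gv)\,|\omega|_p=c_p$. Therefore
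\[
\int\phi_p\,dv=c_p|\J|_p\int_{\Sigma_p}\frac{\#(E(\Q_p)/4E(\Q_p))}{\#E(\Q_p)[4]}\,dA\,dB=c_p\,|\J/4|_p\Vol(\Sigma_p).
\]
For the last step, note that the ratio is unchanged on passing to a subgroup of finite index, and that $E(\Q_p)$ has such a subgroup isomorphic to $\Z_p$, or to $\R/\Z$ if $p=\infty$. Since $\prod_{p\le\infty}c_p=1$, the product formula finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thmain}}

We first count the curves. The result is \cite[Theorem~3.17]{BS2}; we include a direct proof.

\begin{lemma}\label{lemcurves}
We have $\kappa(F)>0$ and $\#F_X=\kappa(F)X^{5/6}+o(X^{5/6})$.
\end{lemma}

\begin{proof}
Let $p>3$ and $p^2\mid\Delta(A,B)$. If $p\mid A$, then $p\mid B$. If $p\nmid A$, then $A$ confines $B$ to at most two classes modulo $p^2$. Thus $\Vol(\Sigma_p)\ge1-3/p^2$ for large $p$, and $\kappa(F)>0$. It also follows that $O(X^{5/6}/p^2+X^{1/2}/p+X^{1/3})$ pairs of height less than $X$ have $p^2\mid\Delta$. If $\Delta\ne0$, then $p\ll X^{1/2}$. Summing over these $o(X^{1/2})$ primes, we see that for large $M$ the conditions at primes $p>M$ remove only $O(X^{5/6}/M)+o(X^{5/6})$ pairs. The number of pairs satisfying the other conditions is asymptotic to $X^{5/6}\Vol(\Sigma_\infty)\prod_{p\le M}\Vol(\Sigma_p)$. Now let $M\to\infty$.
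\end{proof}

We also need the average size of the $2$-Selmer group.

\begin{theorem}[{\cite[Theorem~3.1]{BS2}}]\label{thtwo}
In every large family, ordered by height, the average of $\#S_2(E)$ is $3$.
\end{theorem}

In \cite{BS2,BS4}, largeness is phrased with the $p$-adic closure of $F$ in place of $\Sigma_p$. This makes no difference. The closure lies in $\Sigma_p$, and it contains the interior of $\Sigma_p$, by Lemma~\ref{lemcurves} applied with $\Sigma_p$ replaced by a small ball.

\medskip
Let $S_4^*(E)$ be the set of elements of $S_4(E)$ with nonzero image in $S_2(E)$. Apply Theorem~\ref{thcount} to the weights \eqref{eqweight}, with $T=X^{1/24}$. By Lemma~\ref{lemweights}, an orbit has weight $1$ if it is soluble over every completion and $E_{\pi(v)}\in F_X$, and it has weight $0$ otherwise. Propositions~\ref{propdict}(c) and~\ref{propmass} therefore give
\begin{equation}\label{eqfour}
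\sum_{E\in F_X}\#S_4^*(E)=4\kappa(F)X^{5/6}+o(X^{5/6}).
\end{equation}

The sequence $0\to E[2]\to E[4]\to E[2]\to0$ induces an exact sequence
\[
E(\Q)[2]\to S_2(E)\to S_4(E)\to S_2(E).
\]
Hence $\#S_4(E)-\#S_4^*(E)$ is at most $\#S_2(E)$, with equality if $E(\Q)[2]=0$.

To handle the remaining curves, fix a large $p_0$. Let $F^{(M)}\subset F$ be the large family obtained by also requiring $x^3+Ax+B$ to have a root modulo each prime $p$ with $p_0<p\le M$. It contains every $E\in F$ with $E(\Q)[2]\ne0$. Of the $p^2$ cubics of this shape over $\F_p$, exactly $(p^2-1)/3$ are irreducible, and all their lifts lie in $\Sigma_p$. So each new condition multiplies $\Vol(\Sigma_p)$ by at most $3/4$, and $\kappa(F^{(M)})\to0$. Applying Lemma~\ref{lemcurves} and Theorem~\ref{thtwo} to $F^{(M)}$, we find that the sum of $\#S_2(E)$ over the $E\in F_X$ with $E(\Q)[2]\ne0$ is $o(X^{5/6})$.

By \eqref{eqfour}, Theorem~\ref{thtwo} and Lemma~\ref{lemcurves}, we conclude that
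\[
\sum_{E\in F_X}\#S_4(E)=\sum_{E\in F_X}\#S_4^*(E)+\sum_{E\in F_X}\#S_2(E)+o(X^{5/6})=\bigl(4+3+o(1)\bigr)\,\#F_X.
\]
This proves Theorem~\ref{thmain}, and with it Theorem~\ref{thall}.\qed

\end{document}
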